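\documentclass[a4paper,11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem*{ThmA}{Theorem~A}
\newtheorem*{ThmB}{Theorem~B}
\newtheorem*{ThmC}{Theorem~C}
\newtheorem*{ConD}{Conjecture~D}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}

\title{Zeros and roots of unity among character values}
\author{Claude}
\date{Autonomous unpublished manuscript}

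\begin{document}
\maketitle

\begin{abstract}\noindent
Thompson proved that an irreducible character of a finite group is zero or a root of unity on more than a third of the elements. Gallagher proved the analogue for those columns of the character table which belong to classes of at least average size. Miller conjectured that the correct constant is $1/2$ in both theorems. We disprove both parts of this conjecture. On the other hand, we prove it for all real characters, for all real classes, and for all irreducible characters of solvable groups. If the field of values contains no root of unity of prime order $p\ge5$, we obtain the constant $2/5$, which is best possible for columns.
\end{abstract}

\section{Introduction}

Many entries of a character table are zeros or roots of unity. Let us call such numbers \emph{small} and all other cyclotomic integers \emph{large}. For a finite group $G$ with $k(G)$ conjugacy classes, $\chi\in\Irr(G)$ and $g\in G$ we put
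\[\theta(\chi):=\frac{|\{h\in G:\chi(h)\text{ is small}\}|}{|G|},\qquad
\theta(g):=\frac{|\{\psi\in\Irr(G):\psi(g)\text{ is small}\}|}{k(G)}.\]
Thompson deduced from a theorem of Siegel~\cite{Siegel} that $\theta(\chi)>1/3$ (see \cite[Problem~3.15]{Isaacs}). Gallagher~\cite{Gallagher} showed that $\theta(g)>1/3$ whenever the class of $g$ has at least average size, that is, $|\C_G(g)|\le k(G)$.

Miller~\cite{Miller} conjectured that $\theta(\chi)\ge1/2$ and $\theta(g)\ge1/2$ under the same hypotheses. He verified this for nilpotent groups and for several families of simple groups. Moret\'o and Navarro~\cite{MN} proved the first inequality for groups with a Sylow tower and left the solvable case open. We show that both inequalities fail in general.

\begin{ThmA}\hfill
\begin{enumerate}[(i)]
\item There is a group of order $69120$ with an irreducible character $\chi$ of degree $12$ such that $\theta(\chi)=511/1152<1/2$.
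\item For every power $n\ge16$ of $2$ there are a solvable group $G$ and $g\in G$ such that $|\C_G(g)|<k(G)$ and
\[\theta(g)=\frac{4n+19}{10n+15}<\frac12.\]
\end{enumerate}
\end{ThmA}

How badly the conjecture can fail depends on the fields
\[\QQ(\chi):=\QQ(\chi(h):h\in G),\qquad\QQ(g):=\QQ(\psi(g):\psi\in\Irr(G)).\]

\begin{ThmB}
Let $G$ be a finite group. Let $x$ be an irreducible character of $G$, or an element of $G$ with $|\C_G(x)|\le k(G)$.
\begin{enumerate}[(i)]
\item If $\QQ(x)\subseteq\RR$, then $\theta(x)\ge1/2$.
\item If $\QQ(x)$ contains no root of unity of prime order $p\ge5$, then $\theta(x)>2/5$.
\end{enumerate}
\end{ThmB}

The constant in (i) is best possible both for characters and for elements. The elements constructed for Theorem~A(ii) satisfy the hypothesis of (ii), so $2/5$ is best possible for elements.

The setting of Theorem~B is close to that of B\"achle and Sambale~\cite{BS}. They study a column of the character table inside the ring of integers of its own field $\QQ(g)$, and they analyse such rings by means of traces of roots of unity and subfields with coprime discriminants. We also work in these rings, but study sizes instead of divisibility. The arguments of Thompson and Gallagher use one quadratic form on the ring of integers, namely the trace form. The orthogonality relations control each of its Galois components separately, and we reweight these components one ramified prime at a time. We also rely on estimates of Cassels~\cite{Cassels}.

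In contrast to Theorem~A(ii), the first part of Miller's conjecture has no solvable counterexample.

\begin{ThmC}
Let $G$ be a finite solvable group and $\chi\in\Irr(G)$. Then $\theta(\chi)\ge1/2$.
\end{ThmC}

None of the proofs uses the classification of finite simple groups. We do not determine the optimal constants in the theorems of Thompson and Gallagher for unrestricted fields. By Theorem~A they lie in $[1/3,511/1152]$ and $[1/3,2/5]$ respectively. We expect the following.

\begin{ConD}
Theorem~B(ii) holds without any hypothesis on $\QQ(x)$.
\end{ConD}

\section{Preliminaries}

All number fields in this paper are abelian over $\QQ$. We write $\ZZ_K$ for the ring of integers of $K$, $\QQ_n$ for the $n$-th cyclotomic field and $\QQ_n^+:=\QQ_n\cap\RR$. Let $\widehat K$ be the character group of $\Gal(K|\QQ)$. If $K\subseteq L$, we regard $\widehat K$ as a subgroup of $\widehat L$. A character is \emph{even} if it is trivial on complex conjugation and \emph{odd} otherwise. For $\alpha\in K$ and $\psi\in\widehat K$ let
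\[\alpha_\psi:=\frac1{|K:\QQ|}\sum_{\sigma}\overline{\psi(\sigma)}\sigma(\alpha),\qquad
\m_\psi(\alpha):=|\alpha_\psi|^2,\qquad
\m(\alpha):=\frac1{|K:\QQ|}\sum_{\sigma}|\sigma(\alpha)|^2,\]
where $\sigma$ runs through $\Gal(K|\QQ)$. These numbers do not change when $K$ is enlarged, and $\m_\psi(\alpha)=0$ for the additional characters $\psi$. Parseval's identity gives $\m=\sum_\psi\m_\psi$. By Kronecker's theorem, a cyclotomic integer $\alpha$ is small if and only if $|\alpha|\in\{0,1\}$.

\begin{Prop}[Cassels {\cite[Lemmas~2 and 3]{Cassels}}]\label{cassels}
Every large cyclotomic integer $\alpha$ with $\m(\alpha)<2$ is a sum of two roots of unity.
\end{Prop}

In this situation $\alpha=\xi(1+\zeta)$ with roots of unity $\xi$ and $\zeta$. We call the order $k$ of $\zeta$ the \emph{type} of $\alpha$. Since $|\alpha|^2=2+\zeta+\overline\zeta$, we have
\[\QQ_k^+\subseteq\QQ(\alpha),\qquad\m(\alpha)=2+2\mu(k)/\varphi(k),\]
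where $\mu$ is the M\"obius function. Hence $\mu(k)=-1$, and $k\ge5$ because $\alpha$ is large. Thus $\m(\alpha)=3/2$ in type $5$ and $\m(\alpha)=5/3$ in type $7$. Every other large $\alpha$ satisfies $\m(\alpha)\ge7/4$.

By a \emph{form} on $K$ we mean a function $F=\sum_{\psi\in\widehat K}F_\psi\m_\psi$ with real coefficients $F_\psi\ge0$. Its \emph{weight} is $|F|:=\sum_\psi F_\psi$. Note that $\sqrt F$ satisfies the triangle inequality. A finite family $(\alpha_t)$ in $\ZZ_K$ is called \emph{balanced of mass $M$ over $K$} if
\[\sum_t\sigma(\alpha_t)\overline{\tau(\alpha_t)}=M\delta_{\sigma\tau}\qquad(\sigma,\tau\in\Gal(K|\QQ)).\]

\begin{Lem}\label{balanced}\hfill
\begin{enumerate}[(i)]
\item For $\chi\in\Irr(G)$, the row $(\chi(g))_{g\in G}$ is balanced of mass $|G|$ over $\QQ(\chi)$. For $g\in G$, the column $(\chi(g))_{\chi\in\Irr(G)}$ is balanced of mass $|\C_G(g)|$ over $\QQ(g)$.
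\item If $(\alpha_t)$ is balanced of mass $M$ over $K$ and $F$ is a form on $K$, then
\[\sum_tF(\alpha_t)=\frac{|F|}{|K:\QQ|}M.\]
\end{enumerate}
\end{Lem}
\begin{proof}
Distinct automorphisms of $\QQ(\chi)$ map $\chi$ to distinct irreducible characters. Distinct automorphisms of $\QQ(g)$ map the column of $g$ to the columns of non-conjugate generators of $\langle g\rangle$. So (i) follows from the orthogonality relations. Expanding the definition of $\m_\psi$ gives $\sum_t\m_\psi(\alpha_t)=M/|K:\QQ|$ for every $\psi\in\widehat K$, and this implies (ii).
\end{proof}

The next lemma splits off one prime. It is a componentwise version of an identity used in \cite{Cassels}.

\begin{Lem}\label{gauss}
Let $\zeta$ be a root of unity of odd prime order $p$, and let $L\subseteq\QQ_n$ where $p\nmid n$. Every $\alpha\in\ZZ_{L(\zeta)}$ can be written uniquely as $\alpha=\sum_{i=1}^{p-1}a_i\zeta^i$ with $a_i\in\ZZ_L$. For $\psi\in\widehat L$ and $1\ne\lambda\in\widehat{\QQ_p}$, viewed as a Dirichlet character modulo $p$, we have
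\[\m_{\psi\lambda}(\alpha)=\frac p{(p-1)^2}\Bigl|\sum_i\lambda(i)(a_i)_\psi\Bigr|^2.\]
Moreover,
\[\sum_{\lambda\ne1}\m_{\psi\lambda}(\alpha)=\frac p{(p-1)^2}\sum_{i<j}\m_\psi(a_i-a_j).\]
\end{Lem}
\begin{proof}
The discriminants of $L$ and $\QQ_p$ are coprime, so $\ZZ_{L(\zeta)}=\ZZ_L[\zeta]$ (see \cite[Proposition~2]{BS}). The Galois group of $L(\zeta)$ is the direct product of those of $L$ and $\QQ_p$. Therefore $\alpha_{\psi\lambda}=\zeta_\lambda\sum_i\lambda(i)(a_i)_\psi$. Here $(p-1)\zeta_\lambda$ is a Gauss sum of absolute value $\sqrt p$. This proves the first formula. The second follows because
\[\sum_{\lambda\ne1}\Bigl|\sum_i\lambda(i)z_i\Bigr|^2=(p-1)\sum_i|z_i|^2-\Bigl|\sum_iz_i\Bigr|^2=\sum_{i<j}|z_i-z_j|^2\]
for all $z_1,\ldots,z_{p-1}\in\CC$.
\end{proof}

\section{General results}

Applying Lemma~\ref{balanced} with $F=\m$ shows that a balanced family of mass $M$ has at most $2M/3$ large members. This is the argument of Thompson and Gallagher. Other forms give separate bounds for the members of types $5$ and $7$.

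\begin{Prop}\label{threefifths}
Suppose that $K$ contains no root of unity of prime order $p\ge5$. Let $(\alpha_t)$ be balanced of mass $M$ over $K$, and suppose that some $\alpha_t$ is a non-zero rational integer. Then the number $N$ of large members satisfies $N<3M/5$.
\end{Prop}
\begin{proof}
Let $N_k$ be the number of members of type $k$. We have $\sum_t\m(\alpha_t)=M$, so Proposition~\ref{cassels} yields
\begin{equation}\label{crude}
\tfrac74N<M+\tfrac14N_5+\tfrac1{12}N_7.
\end{equation}
If no types other than $5$ and $7$ occur, then even
\begin{equation}\label{fine}
2N<M+\tfrac12N_5+\tfrac13N_7.
\end{equation}
Both inequalities are strict, because the rational member is either small with $\m=1$ or large with $\m\ge4$. If $N_5=0$, the claim follows from \eqref{crude} and $N_7\le N$. So let $N_5>0$.

Let $K_0$ be the field generated by the roots of unity in $K$, and let $r:=|K:K_0|$. By hypothesis, only $2$ and $3$ can ramify in $K_0$. Let $k\in\{5,7\}$ with $N_k>0$. Then $\QQ_k^+\subseteq K$, and therefore $(k-1)/2$ divides $r$. A member $\alpha$ of type $k$ can be written as $\epsilon(\zeta+\overline\zeta)$, where $\zeta$ has order $k$ and $\epsilon$ is a root of unity. Since $\zeta+\overline\zeta\in K$, we have $\epsilon\in K_0$. Fix a non-trivial character $\lambda$ of $\QQ_k^+$ and put
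\[F:=\sum_{\psi\in\widehat{K_0}}\m_{\psi\lambda}.\]
This form has weight $|K:\QQ|/r$, and $F(\alpha)=4k/(k-1)^2$ by Lemma~\ref{gauss}. Hence Lemma~\ref{balanced} gives
\[N_5\le\frac{4M}{5r},\qquad N_7\le\frac{9M}{7r}.\]

Suppose that $K=K_0\QQ_5^+$ or $K=K_0\QQ_5^+\QQ_7^+$. A type $k\notin\{5,7\}$ either has a prime divisor $p\ge11$ or lies in $\{30,42,70,105\}$. In the first case $p$ ramifies in $\QQ_k^+$. In the second case $\QQ_k^+$ has ramification index $p-1$ at some $p\in\{5,7\}$. Both are incompatible with $\QQ_k^+\subseteq K$, so \eqref{fine} applies. Its right hand side is at most $(1+\frac15)M$ if $r=2$, and at most $(1+\frac1{15}+\frac1{14})M$ if $r=6$. The claim follows.

In the remaining cases, either $N_7=0$ and $r\ge4$, or $r\ge12$. The right hand side of \eqref{crude} is then at most $(1+\frac1{20})M$ or $(1+\frac1{60}+\frac1{112})M$ respectively. Thus $N<\frac47\cdot\frac{21}{20}M=\frac35M$.
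\end{proof}

Each row of a character table contains a character degree, and each column contains $1$. So we obtain the following, which implies Theorem~B(ii).

\begin{Cor}
If $\QQ(\chi)$ contains no root of unity of prime order $p\ge5$, then $\chi$ is large on fewer than $\frac35|G|$ elements. If $\QQ(g)$ contains no such root of unity, then fewer than $\frac35|\C_G(g)|$ irreducible characters are large at $g$.
\end{Cor}

The field $\QQ(g)$ is the fixed field of $\N_G(\langle g\rangle)/\C_G(g)$ in $\QQ_{|\langle g\rangle|}$ (see \cite[Proposition~5]{BS}). The hypothesis on $g$ therefore says that $\N_G(\langle g\rangle)$ centralizes no subgroup of $\langle g\rangle$ of prime order $p\ge5$.

\section{Real fields}

Let $K\subseteq\RR$. We call a form $F$ on $K$ \emph{admissible} if
\[|F|\le|K:\QQ|,\qquad F_1=\tfrac12,\qquad F_\psi\le\tfrac32\quad(\psi\in\widehat K)\]
and $F(\alpha)\ge2$ for all $\alpha\in\ZZ_K\setminus\{0,\pm1\}$. The conditions on the individual coefficients are needed only for the induction below.

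\begin{Lem}\label{base}
Every subfield of $\QQ(\sqrt3,\sqrt5)$ has an admissible form.
\end{Lem}
\begin{proof}
On $\QQ$ take $F(x):=\frac12x^2$. On $\QQ(\sqrt d)$ with $d\in\{3,5,15\}$ take
\[F(x+y\sqrt d):=\tfrac12x^2+\tfrac32dy^2\qquad(x,y\in\QQ).\]
Its coefficients are $1/2$ and $3/2$. If $|y|\ge1$, or $y=0$ and $|x|\ge2$, the value is at least $2$. The remaining large integers have $d=5$, $|y|=1/2$ and $|x|\ge1/2$. For these the value is at least $\frac18+\frac{15}8=2$.

Finally, the integers of $\QQ(\sqrt3,\sqrt5)$ are the numbers $\beta+\sqrt3\gamma$ with $\beta,\gamma\in\ZZ_{\QQ(\sqrt5)}$. Here $F(\beta)+3\m(\gamma)$ is an admissible form, with coefficients $1/2$, $3/2$, $1$, $1$.
\end{proof}

\begin{Prop}\label{admissible}
Every real abelian number field $K$ has an admissible form.
\end{Prop}
\begin{proof}
We use induction on the conductor $f$ of $K$. On subfields of $\QQ(\sqrt3,\sqrt5)$ we always take the forms of Lemma~\ref{base}. So let $K\nsubseteq\QQ(\sqrt3,\sqrt5)$.

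\emph{Step 1: repeated prime factors.}
Suppose that $p^2\mid f$ for an odd prime $p$, or that $p=2$ and $8\mid f$. Let $E$ denote the average over $\Gal(\QQ_f|\QQ_{f/p})$. Every root of unity in $\QQ_f$ is either fixed or annihilated by $E$. Hence $E$ maps $\ZZ_K$ to $\ZZ_{K'}$, where $K':=K\cap\QQ_{f/p}$. Extend an admissible form on $K'$ to a form $F$ on $K$ by giving all new characters the coefficient $1$.

Let $\alpha\in\ZZ_K\setminus K'$ and $\beta:=\alpha-E\alpha\ne0$. Then $F(\alpha)\ge\m(\beta)$. Suppose that $\m(\beta)<2$. Since $\beta$ is real, Proposition~\ref{cassels} shows that $\beta^2=1$ or $\beta^2=2+\zeta+\overline\zeta$ with $\zeta$ of squarefree order. So $\beta\in\QQ_{2k}\cap\QQ_f\subseteq\QQ_{f/p}$ for some squarefree $k$. This gives the contradiction $\beta=E\beta=0$. Therefore $F$ is admissible.

\emph{Step 2: construction of the form.}
We may now assume that $8\nmid f$ and that the odd part of $f$ is squarefree. Let $p=2e+1$ be the largest prime divisor of $f$. Then $p\ge5$. Let $\zeta$ be a primitive $p$-th root of unity. We have $K(\zeta)=L(\zeta)$ for some $L\subseteq\QQ_{f/p}$. Let $F'$ be an admissible form on $K':=K\cap L$.

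Write $\alpha\in\ZZ_K$ as $\sum_ia_i\zeta^i$ according to Lemma~\ref{gauss}, with indices in $(\ZZ/p\ZZ)^\times$. Since $\alpha$ is real, $a_{-i}=\overline{a_i}$. The average of $\alpha$ over $\Gal(L(\zeta)|L)$ is $-\frac1{2e}\sum_ia_i$, and it lies in $K'$. Given a form $R$ on $L$, we put
\begin{equation}\label{defF}
F(\alpha):=F'\Bigl(\frac1{2e}\sum_ia_i\Bigr)+\sum_{i<j}R(a_i-a_j).
\end{equation}
By Lemma~\ref{gauss}, this is the form on $K$ which extends $F'$ and has the coefficient $4e^2R_\psi/p$ at each $\psi\lambda\in\widehat K$ with $\lambda\ne1$. We define $R$ in terms of an auxiliary form $P$ on $L$.

If $|K(\zeta):K|>2$, let $P:=2\m$ and $R:=P/(4e)$. The new coefficients of $F$ are then less than $1$.

If $|K(\zeta):K|=2$, then $K=L(\zeta)\cap\RR$ and $K'=L\cap\RR$. In this case let
\[P:=\begin{cases}2\m&\text{if }L\nsubseteq\RR,\\[2pt] \frac43\m+\frac23\m_1&\text{if }L\subseteq\RR,\end{cases}\qquad
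R_\psi:=\begin{cases}\dfrac{P_\psi-F'_\psi/e^2}{4(e-1)}&\text{if $\psi$ is even},\\[10pt] \dfrac{P_\psi}{4e}&\text{if $\psi$ is odd}.\end{cases}\]

We note what happens for $p=5$. Then $K\subseteq\QQ_{60}$. Since $K\nsubseteq\QQ(\sqrt3,\sqrt5)$, some character of $K$ has order $4$, and its square is the quadratic character modulo $5$. It follows that $|K(\zeta):K|=2$, that $L\subseteq\QQ_{12}$ is not real, and that $K'\subseteq\QQ(\sqrt3)$.

We check the coefficients and the weight of $F$ when $|K(\zeta):K|=2$. An even $\psi\in\widehat L$ gives $e-1$ new characters of $K$, each with coefficient $(e^2P_\psi-F'_\psi)/(p(e-1))$. This is at most $9/7$ for $p\ge7$. It is at most $3/2$ for $p=5$, because then $F'_\psi\ge1/2$. An odd $\psi$ gives $e$ new characters, each with coefficient $2e/p$. Summing up,
\[|F|=\frac{e^2|P|+2e|F'|}{p}.\]
Let $n:=|L:\QQ|$, so that $|K:\QQ|=en$. If $L\nsubseteq\RR$ or $L=\QQ$, then $|P|=2n$ and $|F'|\le n/2$. Otherwise $|P|\le5n/3$, $|F'|\le n$ and $e\ge3$. Either way $|F|\le en$.

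In all cases $P_\psi\ge4/3$ and $F'_\psi/e\le3/4$, which implies $R\ge P/(4e)$. Together with Proposition~\ref{cassels} we obtain
\begin{equation}\label{lower}
P(a)\ge2,\qquad R(a)\ge\frac{P(a)}{4e}\ge\frac1{p-1}\qquad(0\ne a\in\ZZ_L).
\end{equation}
It remains to prove $F(\alpha)\ge2$ for large $\alpha\in\ZZ_K$. If all $a_i$ coincide, then $\alpha\in K'$ and $F(\alpha)=F'(\alpha)\ge2$. From now on we assume that they do not.

\emph{Step 3: all $a_i$ with $i\ne\pm j$ have the same value $b$, for some $j$.}
Then $b$ is real and $a:=a_j-b\ne0$. The group $\Gal(K(\zeta)|K)$ permutes the indices semiregularly and preserves their partition according to the values $a_i$. For $p\ge7$ it must therefore stabilize $\{\pm j\}$. So $|K(\zeta):K|=2$, as we already know for $p=5$. In particular, $b\in\ZZ_{K'}$.

The sum in \eqref{defF} equals $2(p-3)R(a)+R(a-\overline a)$. Here $\m_\psi(a-\overline a)$ is $0$ for even $\psi$ and $4\m_\psi(a)$ for odd $\psi$. With $x:=(a+\overline a)/2$ we get
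\begin{equation}\label{outlier}
F(\alpha)=P(a)+\frac{F'(x+eb)-F'(x)}{e^2}.
\end{equation}
By \eqref{lower} we may assume that $F'(x+eb)<F'(x)$. In particular $b\ne0$, and thus $F'(b)\ge1/2$. Note also that $F'(x)\le\frac32\m(x)\le\frac32\m(a)$.

Suppose that $a$ is a root of unity. If $a=\pm1$, then $F'(x)=1/2$. Otherwise $a^2$ has order $k>1$ and $\m(x)=\frac12+\frac{\mu(k)}{2\varphi(k)}\le\frac34$. In both cases $F'(x)\le9/8$. For $e\ge3$ this gives $F'(eb)\ge9/2\ge4F'(x)$, so $F'(x+eb)\ge F'(x)$ by the triangle inequality. For $e=2$ we have $x\in\{0,\pm\frac12,\pm1,\pm\frac12\sqrt3\}$ and $b\in\ZZ[\sqrt3]$. Adding $2b$ does not decrease the absolute value of either coordinate of $x$ in the basis $1,\sqrt3$, so again $F'(x+eb)\ge F'(x)$. Hence $a$ is large.

If $L\nsubseteq\RR$, then \eqref{outlier} yields $F(\alpha)\ge(2-\frac38)\frac32>2$. So let $L\subseteq\RR$. Then $e\ge3$, $x=a$ and
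\[F(\alpha)\ge\Bigl(\frac43-\frac3{2e^2}\Bigr)\m(a).\]
The right hand side exceeds $2$ if $\m(a)\ge7/4$. It also does so if $a$ has type $7$, because then $7\mid f/p$ and $e\ge5$.

Finally let $a$ have type $5$, that is, $a=(\pm1\pm\sqrt5)/2$. Then $F'(a)\le\frac18+\frac{15}8=2$. The numbers $a$ and $a\pm1$ are units, so they are not divisible by $e$. Thus $a+eb$ is large and $F'(a+eb)\ge2\ge F'(a)$, against our assumption.

\emph{Step 4: the remaining integers.}
Let $s$ be the largest multiplicity of a value among the $a_i$. At least $(p-1)(p-1-s)/2$ of the differences in \eqref{defF} are non-zero. If $s\le p-5$, then $F(\alpha)\ge2$ by \eqref{lower}. So let $s\ge p-4$. A real value has even multiplicity, and a non-real value has the same multiplicity as its complex conjugate. In view of Step~3, only two cases are left. In both of them $L\nsubseteq\RR$ and $P=2\m$.

In the first case $p=7$, and two values $a\ne\overline a$ occur three times each. Then
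\[F(\alpha)\ge\tfrac14F'(a+\overline a)+\tfrac32\m(a-\overline a).\]
If $a-\overline a$ is large, the second summand is at least $9/4$. Otherwise $a-\overline a=\pm\sqrt{-1}$ and $a+\overline a\equiv\sqrt{-1}\pmod2$. Then $a+\overline a\notin\{0,\pm1\}$, and $F(\alpha)\ge\frac12+\frac32=2$.

In the second case $p=5$ and no $a_i$ is real. Write $a_j=x_j+y_j\sqrt{-1}$ with $x_j,y_j\in\RR$. Then \eqref{defF} becomes
\[F(\alpha)=F'\Bigl(\frac{x_1+x_2}2\Bigr)+\bigl(2\m-\tfrac14F'\bigr)(x_1-x_2)+2\m(y_1)+2\m(y_2).\]
Since $0\ne2y_j\in\ZZ[\sqrt3]$, either $2y_j=\pm1$ and $2\m(y_j)=1/2$, or $2\m(y_j)\ge3/2$. So we may assume that $2y_1,2y_2\in\{\pm1\}$, and it suffices to show that one of the first two summands is at least $1$. As $(\sqrt3+\sqrt{-1})/2$ is integral, we have $x_j\in\frac12\sqrt3+\ZZ[\sqrt3]$. If $x_1$ and $x_2$ have the same coefficient of $\sqrt3$, the first summand is at least $\frac32\cdot\frac34$. Otherwise the second one is at least $3(2-\frac38)$.
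\end{proof}

Theorem~B(i) is contained in the next result.

\begin{Thm}
A real-valued irreducible character of a finite group $G$ is large on at most $\frac12|G|$ elements. If $g\in G$ is conjugate to $g^{-1}$, then at most $\frac12|\C_G(g)|$ irreducible characters are large at $g$.
\end{Thm}
\begin{proof}
By Lemma~\ref{balanced}, the row or column in question is a balanced family $(\alpha_t)$ over a real field $K$. Its mass $M$ is $|G|$ or $|\C_G(g)|$ respectively. Let $N$ be the number of its large members, and let $F$ be an admissible form on $K$. Then
\[2N\le\sum_tF(\alpha_t)=\frac{|F|}{|K:\QQ|}M\le M.\qedhere\]
\end{proof}

\section{Solvable groups}

The two lemmas of this section belong to the theory of fully ramified characters developed by Howe~\cite{Howe} and Isaacs~\cite{IsaacsSymp}. We include proofs, and the first lemma will also be used for Theorem~A.

\begin{Lem}\label{weil}
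Let $U$ be a complex vector space, and let $E\le\GL(U)$ be a finite irreducible group such that $V:=E/\Z(E)$ is abelian. If $A\in\GL(U)$ has finite order and normalizes $E$, then $|\tr A|^2\in\{0,|\C_V(A)|\}$.
\end{Lem}
\begin{proof}
By \cite[Theorem~2.31]{Isaacs} we have $|V|=(\dim U)^2$. Hence a transversal for $\Z(E)$ in $E$ is a basis of $\operatorname{End}(U)$. Conjugation by $A$ has trace $|\tr A|^2$, and it permutes this basis up to scalars. The non-zero diagonal entries are the scalars $[y,A]$ with $y\Z(E)\in\C_V(A)$. They form a linear character of $\C_V(A)$, so their sum is $0$ or $|\C_V(A)|$.
\end{proof}

\begin{Lem}\label{primitive}
Let $\psi$ be a primitive irreducible character of a finite solvable group $H$. Then $|\psi(h)|^2\in\ZZ$ for all $h\in H$.
\end{Lem}
\begin{proof}
We use induction on $\psi(1)$ and assume that $\psi$ is faithful and non-linear. Let $E/\Z(H)$ be a minimal normal subgroup of $H/\Z(H)$. It is abelian. By primitivity, a module affording $\psi$ has the form $U\otimes W$, where $E$ acts irreducibly on $U$ and trivially on $W$. Since $E$ is not central, $\dim U>1$.

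By Clifford theory, each $h\in H$ acts as $A_h\otimes B_h$, where $A_h$ normalizes $E$ and $\det B_h=1$. All possible matrices $B_h$ form a finite solvable subgroup of $\SL(W)$. In particular, $A_h$ has finite order. This subgroup is irreducible and primitive, since an invariant subspace or a system of imprimitivity of $W$ would give one of $U\otimes W$. Now $|\psi(h)|^2=|\tr A_h|^2|\tr B_h|^2$ is an integer by Lemma~\ref{weil} and induction.
\end{proof}

We can now prove Theorem~C. For normal subgroups, the second assertion below was suggested in \cite{MN}.

\begin{Thm}
Let $G$ be a finite solvable group and $\chi\in\Irr(G)$. Then $\chi$ is small on at least half of the elements of $G$. For every subgroup $S<G$, it is also small on at least half of the elements of $G\setminus S$.
\end{Thm}
\begin{proof}
Write $\chi=\psi^G$, where $\psi$ is a primitive irreducible character of a subgroup $H$, and let $\pi:=(\psi\overline\psi)^G$. For $g\in G$, the induction formula provides $h_1,\ldots,h_r\in H$ such that
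\[\chi(g)=\sum_{i=1}^r\psi(h_i),\qquad\pi(g)=\sum_{i=1}^r|\psi(h_i)|^2.\]
The summands of $\pi(g)$ are integers by Lemma~\ref{primitive}. If $\pi(g)<2$, then at most one $\psi(h_i)$ is non-zero, and that one has absolute value $1$. Hence $\pi(g)\ge2$ whenever $\chi(g)$ is large.

Frobenius reciprocity gives $\sum_{g\in G}\pi(g)=|G|$, and the first claim follows. Since $1_S$ is a constituent of $\pi_S$, we also have $\sum_{g\in G\setminus S}\pi(g)\le|G|-|S|$. This proves the second claim.
\end{proof}

\section{Examples}

A value of type $5$ contributes only $3/2$ to the mass of a row or column. In the smallest examples this saving is cancelled by roots of unity, which contribute $1$ without being large. Both of our constructions keep the values of type $5$ and replace roots of unity by zeros and large values. We begin with Theorem~A(i).

\begin{Prop}
There are a group $G$ of order $69120$ and $\chi\in\Irr(G)$ such that $\chi(1)=12$ and $\theta(\chi)=511/1152$.
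\end{Prop}
\begin{proof}
Let $E=C_4\circ D_8\circ D_8\le\SL_4(\CC)$ be generated by the scalar $\sqrt{-1}$ and the tensor product of two $2$-dimensional dihedral groups of order $8$. Then $E$ is irreducible of order $64$, and $V:=E/\Z(E)$ is a $4$-dimensional symplectic space over $\mathbb{F}_2$.

The automorphisms of $E$ which centralize $\Z(E)$ form an extension of $\operatorname{Inn}(E)$ by $\Sp_4(2)\cong S_6$ (see \cite{Griess}). They fix the character of $\CC^4$, which vanishes outside $\Z(E)$. So they are induced by matrices in $\SL_4(\CC)$. Since the centralizer of $E$ in $\SL_4(\CC)$ is $\Z(E)$, there is a group $X\le\SL_4(\CC)$ with $E\unlhd X$ and $X/E=\Sp_4(2)'\cong A_6$. Let $\eta$ be its natural character.

Let $Y:=3.A_6$, and let $\beta\in\Irr(Y)$ have degree $3$. Let $G$ consist of all $(x,y)\in X\times Y$ such that $x$ and $y$ have the same image in $A_6$. Then $|G|=64\cdot3\cdot360=69120$. The character $\chi(x,y):=\eta(x)\beta(y)$ is irreducible by \cite[Corollary~6.17]{Isaacs}, applied to $E\times1\unlhd G$.

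For $w\in A_6$ and a preimage $y\in Y$ we have the following data.
\[\begin{array}{l|ccccc}
\text{order of }w&1&2&3&4&5\\\hline
\text{number of such }w&1&45&80&90&144\\
|\beta(y)|&3&1&0&1&(\sqrt5\pm1)/2\\
|\C_V(w)|&16&4&\text{not needed}&2&1
\end{array}\]
The values of $\beta$ can be found in \cite{Atlas}. For the last row, note that an element of order $5$ acts irreducibly on $V$. An element of order $4$ has a single Jordan block, because blocks of odd size occur in pairs in a symplectic group. An involution in $A_6$ has two Jordan blocks, because the transvections lie outside $\Sp_4(2)'$.

The average of $|\eta|^2$ over each coset of $E$ is $1$ by \cite[Lemma~8.14]{Isaacs}. So Lemma~\ref{weil} shows that $|\eta|^2=|\C_V(w)|$ on a proportion $1/|\C_V(w)|$ of the coset $w$, and $\eta=0$ on the rest. By the table, every non-zero value of $\chi$ is large. Therefore
\[1-\theta(\chi)=\frac1{360}\Bigl(\frac1{16}+\frac{45}4+\frac{90}2+144\Bigr)=\frac{641}{1152}.\qedhere\]
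\end{proof}

The next family proves Theorem~A(ii). As $n\to\infty$, it also shows that Theorem~B(ii) is sharp for elements.

\begin{Prop}
Let $n\ge4$ be a power of $2$. Let $H:=\langle u\rangle\rtimes\langle c\rangle\cong C_5\rtimes C_n$, where $c$ inverts $u$. Let $t$ be an involution in the Frobenius group $T$ of order $20$. Put
\[G:=(H\wr C_2)\times T,\qquad g:=((u,c),t).\]
Then $|\C_G(g)|=10n^2$, $k(G)=10n^2+15n$, $\QQ(g)\subseteq\QQ_n(\sqrt5)$ and
\[\theta(g)=\frac{4n+19}{10n+15}.\]
\end{Prop}
\begin{proof}
The group $H$ has $n$ linear characters. They are trivial on $u$ and take each $n$-th root of unity once at $c$. The other $n$ irreducible characters have degree $2$. They vanish at $c$ and take a value $(-1\pm\sqrt5)/2$ at $u$.

Let $W:=H\wr C_2$ and $h:=(u,c)\in H\times H$. Since $u$ and $c$ are not conjugate in $H$, we have $|\C_W(h)|=|\C_H(u)||\C_H(c)|=5n^2/2$. The irreducible characters of $W$ are the two extensions of $\alpha\times\alpha$ for each $\alpha\in\Irr(H)$, and the characters $(\alpha\times\beta)^W$ for the $2$-subsets $\{\alpha,\beta\}$ of $\Irr(H)$. Thus
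\[k(W)=4n+\binom{2n}2=2n^2+3n.\]
The extensions take the small value $\alpha(u)\alpha(c)$ at $h$. The induced characters take the value
\[\alpha(u)\beta(c)+\beta(u)\alpha(c).\]
This is $0$ if $\alpha$ and $\beta$ are both non-linear. It has type $5$ for the $n^2$ subsets containing exactly one linear character. If both characters are linear, it is a sum of two distinct $n$-th roots of unity. Such a sum is never a root of unity because $3\nmid n$, and it vanishes for exactly $n/2$ subsets. So the column of $h$ has
\[n^2+\binom n2-\frac n2=\frac32n^2-n\]
large entries.

The column of $t$ in the character table of $T$ consists of $1,1,-1,-1,0$, and $|\C_T(t)|=4$. This gives the stated values of $|\C_G(g)|$ and $k(G)$, and the claim on $\QQ(g)$. The column of $g$ has $6n^2-4n$ large entries, and hence $4n^2+19n$ small ones.
\end{proof}

The constant $1/2$ in Theorems~B(i) and C cannot be raised, as familiar examples show (cf.\ \cite{Miller}). A non-linear irreducible character $\chi$ of the dihedral group of order $10$ is real and has $\theta(\chi)=1/2$. If $q$ is a power of $4$ and $g\in G:=\SL_2(q)$ has order $q+1$, then $g$ is real and $|\C_G(g)|=k(G)=q+1$. The characters which are large at $g$ are exactly the $q/2$ characters of degree $q-1$. So $\theta(g)\to1/2$ as $q\to\infty$.

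Conjecture~D cannot follow from Lemma~\ref{balanced} alone. Let $\zeta$ be a primitive fifth root of unity. The ten numbers $\zeta^i+\zeta^j$ with $0\le i<j\le4$ are all large, and they form a balanced family of mass $15$ over $\QQ_5$.

\end{document}
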